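\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\defn}[1]{\textbf{#1}}

\title[Percolation barriers confine Eulerian walkers]
{Percolation barriers confine Eulerian walkers:\\
a short proof of the $t^{2/3}$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Eulerian walker on $\Z^2$ leaves each site through its four edges in
clockwise rotation, the first edge being chosen uniformly and independently
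at each site. Bou-Rabee and Peres proved that this walk is recurrent, that its
range at time $t$, divided by $t^{1/3}$, converges to a convex body, and that
the size of the range is asymptotic to a constant times $t^{2/3}$. We give a
short proof of their theorem, including the case of doubly periodic graphs of
maximum degree three. A least action argument bounds the walk by a
first-passage model on the edges. On the square lattice this model is slowed
by certain clockwise cycles. We find these cycles by changing the law of one
vertex at a time until we arrive at supercritical bond percolation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A \defn{rotor walk}, or \defn{Eulerian walker}, moves on a graph by a
deterministic rule: successive departures from a vertex use its edges in a
fixed cyclic order. Randomness enters only through the place in this order at
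which each vertex starts.

For independent uniform starting places on $\Z^2$, \citet{PDDK} predicted that
exploring a region of radius $r$ takes time of order $r^3$, and the
simulations of \citet{KD} pointed to a limit shape. Both predictions, along
with recurrence, were established by \citet{BP}. This paper gives a shorter
proof of their main theorem in its full generality. The only substantial
results that we quote are the subadditive ergodic theorem and exponential
decay for bond percolation on $\Z^2$ with $p<1/2$.

\subsection{Main results}\label{ssec:main-results}

Let $G=(V,E)$ be an infinite, connected, locally finite simple graph. A
\defn{rotor mechanism} is a choice of cyclic order on the edges at each
vertex, and the \defn{rotor} at a vertex points along one of these edges. In
one step, the walker advances the rotor at its position to the next edge and
then crosses that edge. The \defn{clockwise mechanism} on $\Z^2$ has the order
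north, east, south, west.

Write $X_t$ for the position at time $t$ of the walk started at $o$, and
$R_t\coloneqq\{X_0,\ldots,X_t\}$ for its \defn{range}. We call the walk
\defn{recurrent} if each vertex is visited infinitely many times. Set
\[
T(n)\coloneqq\inf\bigl\{t\geq0:X_t=o,\ \#\{s<t:X_s=o\}\geq n\deg(o)\bigr\}\,,
\]
and $A_n\coloneqq R_{T(n)}$ when $T(n)$ is finite. The part of the walk
between times $T(n-1)$ and $T(n)$ is its $n$th \defn{circuit}.

We say that $G$ is \defn{doubly periodic} if $V\subset\R^2$ and the
translations in some rank-two lattice $\Lambda$ are automorphisms of $G$ with
finitely many vertex orbits. Planarity is not required. A mechanism is doubly
periodic if these translations preserve it.

\begin{theorem}[\citealp{BP}, Theorem~1.1]\label{thm:main}
Consider either $\Z^2$ with the clockwise mechanism, or a doubly periodic
graph of maximum degree three with a doubly periodic mechanism. Let the initial
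rotors be independent and uniform, and fix the starting vertex $o$. There are
deterministic constants $\kappa,c_*\in(0,\infty)$ and a deterministic compact
convex set $B\subset\R^2$, with the origin in its interior, such that almost
surely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the walk is recurrent;
\item $n^{-1}A_n\to B$ and $t^{-1/3}R_t\to\kappa B$ in Hausdorff distance;
\item $t^{-2/3}|R_t|\to c_*$.
\end{enumerate}
\end{theorem}

A few more lines recover the stability of the theorem.

\begin{proposition}[\citealp{BP}, Proposition~1.2]\label{prop:perturb}
For each graph and mechanism in Theorem~\ref{thm:main} there is
$\varepsilon>0$ such that \textup{(i)} holds for all independent initial rotors
whose laws are within total variation distance $\varepsilon$ of uniform. If
these laws are also $\Lambda$-invariant, then \textup{(ii)} and \textup{(iii)}
hold too.
\end{proposition}

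\subsection{Proof overview}\label{ssec:overview}

A circuit lasts about as long as there are directed edges in the range. So if
the radius of $A_n$ grows linearly, then $T(n)$ has order $n^3$, which explains
the exponents. As in \citet{BP}, we obtain linear growth from subadditivity,
and the real task is to show that the speed is finite. The proof has three
steps.

\medskip
\noindent\textbf{Step 1.} Call a prescription of departure counts balanced if
it sends into each vertex as many steps as it sends out. A balanced
prescription bounds the true departure counts (Lemma~\ref{lem:least-action}).
Applied to the counts of the walk from another vertex, this gives the triangle
inequality for the number of circuits needed to go from $x$ to $y$. Applied to
an explicit prescription, it bounds that number below by the least cost of a
chain of edges from $x$ to $y$. In such a chain, moving to an edge that the
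rotor uses earlier is free, and moving to a later edge costs one.

\medskip
\noindent\textbf{Step 2.} Mark a small random fraction of the vertices and
waive all costs there. If long chains of cost zero are still exponentially
unlikely, then the original cost grows linearly with distance, and the theorem
follows (Section~\ref{sec:shape}).

\medskip
\noindent\textbf{Step 3.} In degree three, a first moment bound gives this
exponential decay (Section~\ref{sec:cubic}). On $\Z^2$, draw arrows from each
unmarked vertex along the first and last edges that its rotor uses. No chain of
cost zero escapes from a clockwise cycle of arrows. Ignoring the sparse marks,
the two arrows at a vertex meet any given set of directions at least as often
as four arrows tossed with fair coins, and strictly more often if the set has
three elements. A rewiring of a $3\times3$ box shows that the strict case
accounts for a fixed fraction of the cases in which the vertex matters at all.
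We can therefore pass, one vertex at a time, to coins that are slightly better
than fair, and for these the cycles are given by supercritical percolation
(Section~\ref{sec:square}).

\subsection{Related work}\label{ssec:related}

The closest work is \citet{BP}, which also surveys the literature on rotor
walks. From it we take the passage time and the deduction of shape and range
from it, the use of random marks, the path count in degree three, and the link
between the clockwise mechanism and the directed-corner model of \citet{CHJK}.
Our cost-free chains are a variant of the live paths of \citet{AH}, on which
\citet{BP} base their argument. Lemma~\ref{lem:circuit} is due to \citet{FLP}.
Lemma~\ref{lem:least-action} is a version of the least action principle; see
\citet{FL} and \citet{BL}. All of these ingredients are proved below in the
form that we need.

Our proof departs from that of \citet{BP} in two places. First, the balanced
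functions of Section~\ref{sec:basic} replace their boundary routings, their
circuit map, and their extraction of paths from a routing. Second, on the
square lattice they adapt the method of \citet{CHJK}. This requires a
depth-first exploration, a topological analysis of the edges at which the
exploration fails to be dominated, and a differential inequality for
percolation with a forbidden pattern; a block renormalization follows. None of
these is used here.

Instead we use the vertex-by-vertex comparison of hitting probabilities from
\citet[Section~2]{BJKLRT}. On its own, that comparison reaches only critical
percolation, because a single direction is hit with probability exactly $1/2$;
those authors note the same limitation for the planar two-neighbor model. We
get past it with Lemma~\ref{lem:rewire}, a local modification in the spirit of
\citet{AG}.

\subsection{Notation and conventions}

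\begin{itemize}
\item Graph distance is $d_G$, the Euclidean norm is $|\cdot|$, and the maximum
norm is $|\cdot|_\infty$.
\item Paths and cycles do not repeat vertices.
\item The \defn{rank} $r_v(e)\in\{1,\ldots,\deg(v)\}$ of an edge $e$ at $v$
equals $i$ if the $i$th departure from $v$ uses $e$. The initial rotor points
along the edge of highest rank.
\item $T^x(n)$ and $A^x_n$ refer to the walk started at $x$ from the same
initial rotors.
\item The values of the positive constants $c$ and $C$ may differ between
occurrences.
\end{itemize}

\section{Basic facts}\label{sec:basic}

This section is deterministic, with arbitrary mechanism and initial rotors. We
prove a least action lemma and draw three consequences: the structure of a
circuit, the triangle inequality for the passage time, and a lower bound on the
passage time.

\subsection{Circuits and least action}

For $u:V\to\Z_{\geq0}$, let $N_u(v,w)$ be the number of times that the rotor at
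$v$ selects $w$ in its first $u(v)$ advances. This number is nondecreasing in
$u(v)$. Call $u$ \defn{balanced} if
\[
\sum_{w\sim v}N_u(w,v)=u(v)\qquad\text{for every }v\in V\,.
\]
Let $u^x_n(v)$ count the departures from $v$ made by the walk from $x$ before
time $T^x(n)$. If $T^x(n)<\infty$, this part of the walk is closed, so $u^x_n$
is balanced. In that case $u^x_n(x)=n\deg(x)$, and for $n\geq1$ the support of
$u^x_n$ is $A^x_n$.

\begin{lemma}[Least action]\label{lem:least-action}
If $u$ is balanced and $u(x)\geq n\deg(x)$, then $u^x_n\leq u$. In particular,
$T^x(n)<\infty$ if $u$ has finite support.
\end{lemma}

\begin{proof}
Otherwise there is a first time $t<T^x(n)$ at which the walker stands at a
vertex $v$ that it has already left $u(v)$ times. We have $v\ne x$ by the
definition of $T^x(n)$, so the walker has entered $v$ exactly $u(v)+1$ times.
But so far it has left each $w$ at most $u(w)$ times, so it has entered $v$ at
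most $\sum_{w\sim v}N_u(w,v)=u(v)$ times.
\end{proof}

\begin{lemma}[One circuit]\label{lem:circuit}
If $T^x(n+1)<\infty$, then $u^x_{n+1}(v)\leq u^x_n(v)+\deg(v)$ for every $v$,
with equality for $v\in A^x_n$.
\end{lemma}

\begin{proof}
The function $u^x_n+\deg$ is balanced, so Lemma~\ref{lem:least-action} gives
the inequality. Thus circuit $n+1$ crosses no edge twice in the same direction.
Call a vertex \defn{full} if this circuit leaves it along all of its edges. The
vertex $x$ is full. As the circuit is closed, it also enters each full vertex
along all of its edges.

Let $v\in A^x_n\setminus\{x\}$, and let $v\to w$ be the last departure from $v$
before time $T^x(n)$. In circuit $n+1$ the rotor at $v$ can select $w$ only
after selecting every other neighbor. Hence $v$ is full if $w$ is. Passing from
$v$ to $w$ increases the time of the last visit in $[0,T^x(n)]$, so repeating
this operation leads to $x$. Therefore $v$ is full.
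\end{proof}

\subsection{The passage time}

When $T^x(n)<\infty$ for all $x$ and $n$, define
\[
\tau(x,y)\coloneqq\inf\{n\geq0:y\in A^x_n\}\,.
\]

\begin{proposition}[Passage time]\label{prop:passage}
Suppose that $T^x(n)<\infty$ for all $x$ and $n$. Then the walk is recurrent,
and for all $x,y,z\in V$,
\[
\tau(x,z)\leq\tau(x,y)+\tau(y,z)\,,\qquad\tau(x,y)\leq d_G(x,y)\,.
\]
\end{proposition}

\begin{proof}
If $y\in A^x_m$, then $u^x_{m+k}(y)\geq k\deg(y)$ by Lemma~\ref{lem:circuit}.
Lemma~\ref{lem:least-action} now gives $u^y_k\leq u^x_{m+k}$, so
$A^y_k\subseteq A^x_{m+k}$. This is the triangle inequality. The second
inequality follows because $A^x_1$ contains all neighbors of $x$. Thus every
vertex is reached, and by Lemma~\ref{lem:circuit} it is revisited in every
later circuit.
\end{proof}

\subsection{Chains}

A \defn{chain} is a sequence of undirected edges $e_0,\ldots,e_k$, $k\geq0$, in
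which $e_{i-1}$ and $e_i$ are distinct and share a vertex $v_i$, called the
\defn{pivot} of step $i$. Pivots may repeat. The step is \defn{free} if
$r_{v_i}(e_i)<r_{v_i}(e_{i-1})$, and the \defn{cost} of the chain is the number
of steps that are not free. The chain goes from $x$ to $y$ if $x\in e_0$ and
$y\in e_k$. Let $\ell(x,y)$ be the least cost of such a chain.

\begin{proposition}[Chains bound the walk]\label{prop:chains}
Let $n\geq1$. If the set $\{y:\ell(x,y)<n\}$ is finite, then $T^x(n)<\infty$
and this set contains $A^x_n$.
\end{proposition}

\begin{proof}
Let $\ell(e)$ be the least cost of a chain that begins with an edge at $x$ and
ends with $e$. Put
\[
m(e)\coloneqq\max\{n-\ell(e),0\}\,,\qquad u(v)\coloneqq\sum_{e\ni v}m(e)\,.
\]
List the edges at a vertex $v$ as $f_1,\ldots,f_d$ in order of rank. A step
from $f_{i+1}$ to $f_i$ is free, and a step from $f_1$ to $f_d$ costs one, so
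\[
m(f_1)\geq m(f_2)\geq\cdots\geq m(f_d)\geq m(f_1)-1\,.
\]
These inequalities say that the first $u(v)$ advances of the rotor select each
$f_i$ exactly $m(f_i)$ times. Hence $N_u(v,w)=m(\{v,w\})=N_u(w,v)$ for every
edge, and $u$ is balanced. Moreover, $u(x)=n\deg(x)$ and the support of $u$ is
$\{y:\ell(x,y)<n\}$. Apply Lemma~\ref{lem:least-action}.
\end{proof}

\section{From an open-chain estimate to shape and range}\label{sec:shape}

From now on the graph and the mechanism are doubly periodic, and the initial
rotors are independent. In this section we reduce Theorem~\ref{thm:main} to the
estimate \eqref{eq:decay}, which is checked in the next two sections.

Edges have bounded length, and a fixed path joins $o$ to its translate by each
generator of $\Lambda$. Since there are finitely many orbits, it follows that
\begin{equation}\label{eq:distances}
c|x-y|\leq d_G(x,y)\leq C|x-y|+C\,,
\end{equation}
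and that balls of radius $r\geq1$ have at most $Cr^2$ vertices.

Given $\delta\in(0,1)$, \defn{mark} each vertex with probability $\delta$,
independently of the other vertices and of the rotors. A step of a chain is
\defn{open} if it is free or its pivot is marked, and a chain is open if all
its steps are. Write $x\rightsquigarrow y$ if an open chain goes from $x$
to $y$.

\begin{proposition}[Recurrence, shape, and range]\label{prop:reduction}
Suppose that, for some $\delta\in(0,1)$ and $c,C>0$,
\begin{equation}\label{eq:decay}
\P\{x\rightsquigarrow y\}\leq Ce^{-c\,d_G(x,y)}\qquad\text{for all }x,y\in V\,.
\end{equation}
Then conclusion \textup{(i)} of Theorem~\ref{thm:main} holds. If the rotor laws
are $\Lambda$-invariant, so do \textup{(ii)} and \textup{(iii)}.
\end{proposition}

\begin{proof}
\emph{Step 1: recurrence.} Write $d=d_G(x,y)$. If the rotors admit a chain from
$x$ to $y$ of cost less than $\eta d$, then the marks make it open with
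conditional probability at least $\delta^{\eta d}$. Hence
\[
\P\{\ell(x,y)<\eta d\}\leq C\delta^{-\eta d}e^{-cd}\,.
\]
Choose $\eta>0$ with $\eta\log(1/\delta)<c$. The right side is then summable
over $y$. So almost surely, for every $x$, we have
$\ell(x,y)\geq\eta\,d_G(x,y)$ for all but finitely many $y$. By
Proposition~\ref{prop:chains}, every $T^x(n)$ is finite and
\begin{equation}\label{eq:lower}
\tau(o,y)\geq\eta\,d_G(o,y)\qquad\text{for all but finitely many }y\,.
\end{equation}
Proposition~\ref{prop:passage} gives recurrence.

\emph{Step 2: the time constant.} Assume that the laws are $\Lambda$-invariant,
and translate the graph so that $o=0$. The theorem of \citet{Kingman} states
that if $Y_{m,n}\geq0$ are integrable, $Y_{l,n}\leq Y_{l,m}+Y_{m,n}$ for
$l<m<n$, and an ergodic measure-preserving map shifts $Y_{m,n}$ to
$Y_{m+1,n+1}$, then $Y_{0,n}/n\to\lim_k\E Y_{0,k}/k$ almost surely. Translation
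by a nonzero $z\in\Lambda$ is ergodic for our product law. By
Proposition~\ref{prop:passage} we may take $Y_{m,n}=\tau(mz,nz)$, and so almost
surely
\[
\frac{\tau(0,nz)}n\longrightarrow
\mu(z)\coloneqq\lim_{k\to\infty}\frac{\E\,\tau(0,kz)}k
\qquad\text{for all }z\in\Lambda\,.
\]
The function $\mu$ is subadditive, and $\mu(kz)=k\mu(z)$ for integers $k\geq0$.
By \eqref{eq:distances}, \eqref{eq:lower}, and $\tau\leq d_G$, it satisfies
$c|z|\leq\mu(z)\leq C|z|$. It is therefore Lipschitz, and it extends to a
positively homogeneous subadditive function on $\R^2$ with the same bounds. The
set $B\coloneqq\{\mu\leq1\}$ is compact and convex, with the origin in its
interior.

Given $\varepsilon>0$, choose finitely many $z\in\Lambda$ whose directions are
$\varepsilon$-dense in the unit circle. Every distant vertex $y$ lies within
$2\varepsilon|y|$ of a positive integer multiple of one of them. Both $\mu$ and
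$\tau(0,\cdot)$ change by at most $C|y-y'|+C$ between vertices $y$ and $y'$. So
$\limsup_{|y|\to\infty}|\tau(0,y)-\mu(y)|/|y|\leq C\varepsilon$. As
$\varepsilon$ is arbitrary, $\tau(0,y)/\mu(y)\to1$ almost surely.

\emph{Step 3: shape and range.} Since $A_n=\{y:\tau(0,y)\leq n\}$, for each
$\varepsilon\in(0,1)$ and all large $n$ we have
\[
V\cap(1-\varepsilon)nB\subseteq A_n\subseteq(1+\varepsilon)nB\,.
\]
Thus $n^{-1}A_n\to B$. Each vertex orbit is a translate of $\Lambda$, so it has
$(1+o(1))n^2\operatorname{area}(B)/\operatorname{area}(\R^2/\Lambda)$ points in
$nB$. Consequently $|A_n|\sim\alpha n^2$ and
$\sum_{v\in A_n}\deg(v)\sim\beta n^2$ for deterministic $\alpha,\beta>0$. By
Lemma~\ref{lem:circuit},
\[
\sum_{v\in A_n}\deg(v)\leq T(n+1)-T(n)\leq\sum_{v\in A_{n+1}}\deg(v)\,,
\]
so $T(n)\sim\beta n^3/3$. If $T(n)\leq t<T(n+1)$, then
$A_n\subseteq R_t\subseteq A_{n+1}$ and $n\sim\kappa t^{1/3}$, where
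$\kappa\coloneqq(3/\beta)^{1/3}$. This proves (ii), and (iii) with
$c_*=\alpha\kappa^2$.
\end{proof}

\section{Graphs of maximum degree three}\label{sec:cubic}

In degree three a shortest open chain is a path, and open paths can be counted.
The count follows \citet[Proposition~4.2]{BP}.

\begin{proposition}[Exponential decay in degree three]\label{prop:cubic}
If $G$ has maximum degree three and the rotors are uniform, then
\eqref{eq:decay} holds for some $\delta\in(0,1)$.
\end{proposition}

\begin{proof}
Let $e_0,\ldots,e_k$ be a shortest open chain from $x$ to $y\ne x$. Its edges
are distinct, and neither $x$ nor $y$ is a pivot. Consecutive pivots differ,
since two open steps at one pivot can be merged into a single open step.
Nonconsecutive pivots differ too, since otherwise four edges would meet at one
vertex. So the chain lists the edges of a path from $x$ to $y$.

For distinct edges $e,e'$ at $v$, let $q(e,e')\coloneqq\P\{r_v(e')<r_v(e)\}$.
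This number is positive, and
\begin{equation}\label{eq:mean}
\sum_{e'\ni v,\ e'\ne e}q(e,e')=\E[r_v(e)-1]=\frac{\deg(v)-1}2\leq1\,.
\end{equation}
A path with edges $e_0,\ldots,e_k$ is open with probability
$\prod_{i=1}^k\bigl(\delta+(1-\delta)q(e_{i-1},e_i)\bigr)$. For a directed edge
$\vec e$, let $Z_k(\vec e,\delta)$ be the sum of these products over the paths
with $k+1$ edges that begin with $\vec e$.

By \eqref{eq:mean}, $Z_k(\vec e,0)$ is nonincreasing in $k$, and it starts
from $1$. Suppose that it equals $1$ for all $k$. Then every nonbacktracking
walk that begins with $\vec e$ is a path and ends at a vertex of degree three,
so there are $2^k$ such walks with $k+1$ edges. Their endpoints are distinct.
Indeed, if two of them ended at the same vertex, we could remove their common
final segment, follow the first, and return along the second, which is a
nonbacktracking walk that repeats a vertex. This contradicts the quadratic
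growth of balls.

There are finitely many orbits of directed edges, so
$\max_{\vec e}Z_m(\vec e,0)<1$ for some $m$. By continuity, there are
$\delta,\theta\in(0,1)$ with $\max_{\vec e}Z_m(\vec e,\delta)\leq\theta$.
Splitting a path into groups of $m$ steps gives
$Z_{jm}(\vec e,\delta)\leq\theta^j$. An open path from $x$ to $y$ has at least
$d_G(x,y)$ edges, and its initial segments are open. Hence
$\P\{x\rightsquigarrow y\}\leq3\theta^{\lfloor(d_G(x,y)-1)/m\rfloor}$.
\end{proof}

\section{Square lattice}\label{sec:square}

The remaining case is the following estimate.

\begin{proposition}[Exponential decay on $\Z^2$]\label{prop:square}
For uniform rotors and the clockwise mechanism on $\Z^2$, the estimate
\eqref{eq:decay} holds with $\delta=2^{-128}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:reduction}, \ref{prop:cubic},
and~\ref{prop:square}.
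\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perturb}]
Let $\delta$ satisfy \eqref{eq:decay} for uniform rotors, and take
$\varepsilon=\delta/8$. As degrees are at most four, each perturbed law is at
least $1-\delta/2$ times the uniform law. We can thus obtain the perturbed
rotors from uniform ones by resampling on an independent random set $I$ of
density $\delta/2$. Choose the density of a further independent set $M$ so that
$I\cup M$ has density $\delta$. A chain that is open for the perturbed rotors
with marks $M$ is open for the uniform rotors with marks $I\cup M$. So the
perturbed rotors satisfy \eqref{eq:decay}, and
Proposition~\ref{prop:reduction} applies.
\end{proof}

To prove Proposition~\ref{prop:square}, we identify cycles that trap open
chains, examine how the existence of such a cycle depends on a single vertex,
and then compare with bond percolation.

\subsection{Barriers}

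An \defn{arrow configuration} $\omega$ assigns to each $v\in\Z^2$ a subset
$\omega_v$ of the four directions, which we draw as arrows from $v$ to the
corresponding neighbors. Fix an integer $L\geq3$. A \defn{barrier} is a
directed cycle of arrows that lies in $\{v:1\leq|v|_\infty\leq L\}$ and goes
clockwise around the origin.

The rotors and marks define an arrow configuration: a marked vertex has no
arrows, and an unmarked vertex has arrows along its edges of ranks $1$ and $4$.

\begin{lemma}[Barriers trap open chains]\label{lem:trap}
If this configuration has a barrier, then $0\rightsquigarrow y$ fails for every
$y$ with $|y|_\infty>L$.
\end{lemma}

\begin{proof}
Write $v^-$ and $v^+$ for the predecessor and successor of a vertex $v$ on the
barrier. Let $F$ consist of the edges whose midpoints are strictly inside the
barrier, together with those barrier edges $\{v,v^+\}$ that have rank $1$ at
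$v$. Then $F$ contains every edge at $0$ and no edge at $y$. It suffices to show
that an open step cannot leave $F$.

At a pivot off the barrier, either all four edges are in $F$ or none is. A pivot
$v$ on the barrier is unmarked, so an open step at $v$ lowers the rank. The
inside of the barrier lies on its right. In clockwise order, the edges at $v$
are therefore
\[
\{v,v^+\},\quad\text{the inside edges},\quad\{v,v^-\},\quad
\text{the outside edges}\,.
\]
If $\{v,v^+\}$ has rank $1$ at $v$, then it is in $F$ and this list is in order
of rank. If it has rank $4$, then it is not in $F$, and moving it to the end
puts the list in order of rank. In both cases, whether or not $\{v,v^-\}\in F$,
the edges of $F$ at $v$ have lower ranks than the other edges at $v$.
\end{proof}

\subsection{Rewiring a box}

For a general arrow configuration and a vertex $v$, define a set of directions
$D_v$ as follows. If some barrier avoids $v$, let $D_v=\varnothing$. Otherwise,
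let $D_v$ be the set of directions in which a single arrow at $v$ would complete
a barrier. This set does not depend on $\omega_v$. A barrier uses at most one
arrow at $v$, so
\begin{equation}\label{eq:pivotal}
\text{a barrier exists}\quad\Longleftrightarrow\quad
\text{some barrier avoids $v$, or }\omega_v\cap D_v\ne\varnothing\,.
\end{equation}

Let $Q_v$ be the $3\times3$ box of vertices centered at $v$, and call the
$8$-cycle on $Q_v\setminus\{v\}$ its \defn{ring}. Let $J_v$ consist of the $8$
ring vertices and the $12$ vertices outside $Q_v$ that are adjacent to them.

\begin{lemma}[Rewiring]\label{lem:rewire}
Let $2\leq|v|_\infty\leq L-1$. If $D_v\ne\varnothing$, then the arrows at the
vertices of $J_v$ can be changed so that $|D_v|\geq3$.
\end{lemma}

\begin{proof}
Take a barrier through $v$, for a suitable choice of $\omega_v$. Consider its
excursions from $Q_v$, that is, the segments that leave the ring, stay outside
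$Q_v$, and return to the ring. Close each of them inside the convex hull of
$Q_v$. This hull misses the origin, so the winding numbers of the resulting
loops do not depend on how they are closed, and they add up to that of the
barrier. Some excursion $\gamma$ therefore winds clockwise. Say that it leaves
the ring at $b$ and returns at $a$. We have $a\ne b$, for otherwise $\gamma$
would be the whole barrier and would miss $v$. Any path of arrows in $Q_v$ from
$a$ to $b$ completes $\gamma$ to a barrier.

Erase all arrows that start or end on the ring, except those starting at $v$
and the first and last arrows of $\gamma$. Choose a neighbor $w\ne b$ of $v$
that is equal or adjacent to $a$: take $w=a$ if $a$ is a neighbor of $v$, and
otherwise $a$ is a corner and offers two candidates. Draw the arrow $w\to v$,
and also $a\to w$ if $w\ne a$. The ring with $a$ and $w$ removed is a path that
contains $b$ and the other three neighbors of $v$. Draw arrows along this path,
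all directed toward $b$ (Figure~\ref{fig:rewire}).

An arrow from $v$ to any of these three neighbors now completes a barrier. It
remains to check that no barrier avoids $v$. Every barrier meets $Q_v$, since
one that did not would have been present before the change, when
$D_v\ne\varnothing$. It cannot lie within $Q_v$, so it enters $Q_v$ from
outside. The only entrance is at $a$, and from $a$ the only route leads to $v$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,font=\small,
 arr/.style={-{Stealth[length=2mm]},line width=1pt,shorten >=2pt,shorten <=2pt},
 opt/.style={arr,dashed,draw=black!45}]
\foreach \s in {0,6.5}{
 \begin{scope}[xshift=\s cm]
  \foreach \x in {-1,0,1}\foreach \y in {-1,0,1}{\fill (\x,\y) circle (1.6pt);}
  \draw[opt] (0,0)--(0,1); \draw[opt] (0,0)--(1,0); \draw[opt] (0,0)--(0,-1);
  \draw[arr,blue] (-1,0)--(0,0);
  \draw[arr,red] (-1,-1)--(0,-1); \draw[arr,red] (0,-1)--(1,-1);
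  \draw[arr,red] (1,-1)--(1,0); \draw[arr,red] (1,0)--(1,1);
  \node[below right] at (0,0) {$v$};
 \end{scope}}
\draw[arr] (-2,0)--(-1,0); \draw[arr] (1,1)--(2,1);
\draw[arr,red] (-1,1)--(0,1); \draw[arr,red] (0,1)--(1,1);
\node[above] at (-1,0.05) {$a=w$}; \node[above] at (1,1.05) {$b$};
\begin{scope}[xshift=6.5cm]
 \draw[arr] (-2,1)--(-1,1); \draw[arr] (0,1)--(0,2);
 \draw[arr,blue] (-1,1)--(-1,0); \draw[arr,red] (1,1)--(0,1);
 \node[above] at (-1,1.05) {$a$}; \node[left] at (-1,0) {$w$};
 \node[above right] at (0,1) {$b$};
\end{scope}
\end{tikzpicture}
\caption{The rewired box when $a$ is a neighbor of $v$ (left) and when $a$ is a
corner (right). The black arrows are the two ends of $\gamma$. Each dashed
arrow completes a barrier.}
\label{fig:rewire}
\end{figure}

\subsection{Comparison with bond percolation}

We use the following theorem of \citet{Kesten}; see also
\citet[Theorems~5.4 and~11.11]{Grimmett}. For Bernoulli bond percolation on
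$\Z^2$ with parameter $p<1/2$, there are $c,C>0$ such that, for all $r\geq1$,
\begin{equation}\label{eq:kesten}
\P\{\text{the cluster of the origin is not contained in }[-r,r]^2\}
\leq Ce^{-cr}\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
We show that a barrier exists with probability at least $1-Ce^{-cL}$.
Lemma~\ref{lem:trap} with $L=|y|_\infty-1$, together with translation
invariance, then gives \eqref{eq:decay}.

For a law $\nu$ on sets of directions, put
$h_\nu(D)\coloneqq\nu\{S:S\cap D\ne\varnothing\}$. Suppose that the sets
$\omega_v$ are independent. By \eqref{eq:pivotal}, changing the law at one
vertex $v$ from $\nu$ to $\nu'$ lowers the probability of a barrier by
\begin{equation}\label{eq:swap}
\E\bigl[h_\nu(D_v)-h_{\nu'}(D_v)\bigr]\,.
\end{equation}

Let $\nu_p$ be the law that includes each direction independently with
probability $p$, so that $h_{\nu_p}(D)=1-(1-p)^{|D|}$. Let $\sigma$ be the law
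of the arrows at an unmarked vertex. It is uniform on the four pairs of
perpendicular directions, so it picks one horizontal and one vertical direction
by independent fair coins. Thus $h_\sigma(D)=1$ if $D$ contains two opposite
directions, and $h_\sigma(D)=1-2^{-|D|}$ otherwise. In particular,
\begin{equation}\label{eq:gain}
h_\sigma(D)\geq h_{\nu_{1/2}}(D)+\tfrac1{16}\mathbf 1\{|D|\geq3\}\,.
\end{equation}
The arrows defined by the rotors and marks are independent over vertices, with
law $(1-\delta)\sigma+\delta\nu_0$, where $\nu_0$ is the point mass at the empty
set.

\emph{Step 1: making all local patterns possible.} Let
\[
\lambda\coloneqq(1-\delta)\,\frac{\sigma+\nu_{1/2}}2+\delta\nu_0\,.
\]
By \eqref{eq:swap} and \eqref{eq:gain}, replacing
$(1-\delta)\sigma+\delta\nu_0$ with $\lambda$ at a vertex cannot raise the
probability of a barrier. That probability depends on finitely many vertices, so
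we may assume that every vertex has law $\lambda$.

\emph{Step 2: passing above $1/2$.} Let $p\coloneqq1/2+\delta$ and
$W\coloneqq\{v:2\leq|v|_\infty\leq L-1\}$. Replace $\lambda$ with $\nu_p$ at the
vertices $v\in W$, one after another. Both laws give mass at least $2^{-6}$ to
each of the sixteen sets of directions. So at every stage, conditioning on the
arrows at the vertices outside the $20$-element set $J_v$ and applying
Lemma~\ref{lem:rewire} gives
\[
\P\{|D_v|\geq3\}\geq2^{-120}\,\P\{D_v\ne\varnothing\}\,.
\]
By \eqref{eq:gain} and the bound $h_{\nu_p}\leq h_{\nu_{1/2}}+4\delta$,
\[
h_\lambda(D)-h_{\nu_p}(D)\geq\tfrac1{32}\mathbf 1\{|D|\geq3\}
-5\delta\,\mathbf 1\{D\ne\varnothing\}\,.
\]
The quantity \eqref{eq:swap} is therefore at least
$(2^{-125}-5\delta)\P\{D_v\ne\varnothing\}\geq0$, and no replacement raises the
probability of a barrier. At the end, every vertex of $W$ has law $\nu_p$. It
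now suffices to find a barrier within $W$ when all arrows of $\Z^2$ are present
independently with probability $p$.

\emph{Step 3: duality.} We use the classical fact that an exploration cannot
distinguish independent arrows from independent bonds; see \citet{McDiarmid}.
Grow a set $K$ of faces, starting from the sixteen faces in $[-2,2]^2$. As long
as some untested edge separates a face of $K$ from a face outside $K$, orient
that edge so that the face of $K$ is on its right, and add the other face to $K$
if this arrow is absent. Each edge is tested at most once. So $K$ has the law of
the union of the clusters of the sixteen faces in bond percolation on the dual
lattice with parameter $1-p<1/2$. By \eqref{eq:kesten}, with probability at
least $1-Ce^{-cL}$ it is contained in $[1-L,L-1]^2$. In that case the outer
boundary of $K$ is a cycle in $W$ that surrounds the origin. Traversed
clockwise, it has $K$ on its right, so all its arrows are present. It is a
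barrier.
\end{proof}

\section{Open questions}\label{sec:questions}

The problems listed in \citet[Section~7]{BP} are not settled by our argument.
The proof above suggests one way to approach their question about other
lattices.

\begin{problem}[Balanced functions with circulation]
The balanced function in Proposition~\ref{prop:chains} crosses each edge equally
often in the two directions, although Lemma~\ref{lem:least-action} also allows
net flow around cycles. \citet{BP} report that infinite live paths occur on the
clockwise triangular lattice, which rules out \eqref{eq:decay} there. Can
balanced functions with nonzero circulation prove Theorem~\ref{thm:main} on that
lattice?
\end{problem}

\begin{thebibliography}{99}

\bibitem[Aizenman and Grimmett(1991)]{AG}
M.~Aizenman and G.~Grimmett.
Strict monotonicity for critical points in percolation and ferromagnetic models.
\emph{J. Stat. Phys.} 63:817--835, 1991.

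\bibitem[Angel and Holroyd(2011)]{AH}
O.~Angel and A.~E. Holroyd.
Rotor walks on general trees.
\emph{SIAM J. Discrete Math.} 25(1):423--446, 2011.

\bibitem[B\"aumler et~al.(2025)]{BJKLRT}
J.~B\"aumler, B.~Jahnel, J.~K\"oppl, B.~Lodewijks, L.~Reeves, and A.~T\'obi\'as.
Local criteria for global connectivity comparisons: beyond stochastic domination.
arXiv:2510.03934, 2025.

\bibitem[Bond and Levine(2016)]{BL}
B.~Bond and L.~Levine.
Abelian networks I. Foundations and examples.
\emph{SIAM J. Discrete Math.} 30(2):856--874, 2016.

\bibitem[Bou-Rabee and Peres(2026)]{BP}
A.~Bou-Rabee and Y.~Peres.
Eulerian walkers on $\Z^2$ have range exponent $2/3$.
arXiv:2608.23545, 2026.

\bibitem[Coupier et~al.(2024)]{CHJK}
D.~Coupier, B.~Henry, B.~Jahnel, and J.~K\"oppl.
The planar lattice two-neighbor graph percolates.
arXiv:2412.20781, 2024. To appear in \emph{Ann. Probab.}

\bibitem[Florescu et~al.(2016)]{FLP}
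L.~Florescu, L.~Levine, and Y.~Peres.
The range of a rotor walk.
\emph{Amer. Math. Monthly} 123(7):627--642, 2016.

\bibitem[Friedrich and Levine(2013)]{FL}
T.~Friedrich and L.~Levine.
Fast simulation of large-scale growth models.
\emph{Random Structures Algorithms} 42(2):185--213, 2013.

\bibitem[Grimmett(1999)]{Grimmett}
G.~Grimmett.
\emph{Percolation}, second edition. Springer, Berlin, 1999.

\bibitem[Kapri and Dhar(2009)]{KD}
R.~Kapri and D.~Dhar.
Asymptotic shape of the region visited by an Eulerian walker.
\emph{Phys. Rev. E} 80:051118, 2009.

\bibitem[Kesten(1980)]{Kesten}
H.~Kesten.
The critical probability of bond percolation on the square lattice equals $1/2$.
\emph{Comm. Math. Phys.} 74(1):41--59, 1980.

\bibitem[Kingman(1968)]{Kingman}
J.~F.~C. Kingman.
The ergodic theory of subadditive stochastic processes.
\emph{J. Roy. Statist. Soc. Ser. B} 30(3):499--510, 1968.

\bibitem[McDiarmid(1980)]{McDiarmid}
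C.~McDiarmid.
Clutter percolation and random graphs.
\emph{Math. Programming Stud.} 13:17--25, 1980.

\bibitem[Priezzhev et~al.(1996)]{PDDK}
V.~B. Priezzhev, D.~Dhar, A.~Dhar, and S.~Krishnamurthy.
Eulerian walkers as a model of self-organized criticality.
\emph{Phys. Rev. Lett.} 77(25):5079--5082, 1996.

\end{thebibliography}

\end{document}
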